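\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\pfstep}[1]{\smallskip\textit{#1}.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\let\epsilon\varepsilon

\begin{document}

\title{Jiggling: a short proof by induction on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

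\begin{abstract}
Fokma, del Pino and Toussaint proved that any piecewise smooth section of a fiber bundle can be $C^1$-approximated by piecewise smooth solutions of a first order differential relation, provided the relation is open and fiberwise dense.

We give a short, self-contained proof of their theorem, including its relative and non-compact cases. It consists of one explicit sawtooth perturbation and one induction on dimension. It requires no crystalline subdivision, coloring or linearization, and no estimates on the shape of simplices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thurston's jiggling lemma~\cite{Th} puts a triangulation in general position with respect to a distribution, by means of a fine subdivision and a $C^1$-small perturbation. It was devised for the construction of foliations. In~\cite{FPT}, Fokma, del Pino and Toussaint showed that subdividing and perturbing also solves a large class of differential relations in the piecewise smooth category, and they deduced an h-principle in which no formal data appears. This note gives a simpler proof of their main theorem.

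\subsection{Jiggling sections}

Let $E\to M$ be a fiber bundle and let $\pi_f:J^1(E)\to E$ be the front projection. Fix a metric on $J^1(E)$ inducing its topology. The following two notions come from~\cite{FPT}; our conventions are spelled out in Section~\ref{sec:conventions}.

\begin{definition}
Let $s$ be a section of $E$ that is piecewise smooth with respect to a triangulation $T$ of $M$, and let $\epsilon$ be a positive function on $M$. An \textbf{$\epsilon$-jiggling} of $(s,T)$ consists of a subdivision $T'$ of $T$ and a section $s'$, piecewise smooth with respect to $T'$, with $d_{C^1}(s,s')<\epsilon$.
\end{definition}

\begin{definition}
A subset $\SR\subset J^1(E)$ is \textbf{fiberwise dense} if $\SR\cap\pi_f^{-1}(e)$ is dense in $\pi_f^{-1}(e)$ for each $e\in E$.
\end{definition}

The result to be proved is:

\begin{theorem}[Fokma--del Pino--Toussaint]\label{th:main}
Let $T:|K|\to M$ be a smooth triangulation of a manifold $M$, compact or not. Let $E\to M$ be a fiber bundle and let $\SR\subset J^1(E)$ be open and fiberwise dense. Suppose we are given
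\begin{itemize}
\item a continuous function $\epsilon:M\to(0,\infty)$,
\item a section $s:M\to E$ that is piecewise smooth with respect to $T$, and
\item a closed set $Q\subset M$ at every point of which $s$ solves $\SR$.
\end{itemize}
Then $(s,T)$ has an $\epsilon$-jiggling $(s',T')$ such that
\begin{itemize}
\item $s'$ solves $\SR$ at every point of $M$, and
\item $s'=s$ on a neighborhood of $Q$.
\end{itemize}
\end{theorem}

In~\cite{FPT} the set $Q$ is a subcomplex near which $s$ is a solution, and the conclusion is that $s'=s$ on $Q$. That formulation is contained in the one above.

Here is the idea. We tile the domain by small cubes and, on each cube, add to $s$ a sawtooth of wavelength $h$ that vanishes on the boundary. Fiberwise density lets us choose its slopes so that $\SR$ is solved outside a layer of thickness $h$ along the walls of the tiling. Inside the layer the slopes may be bad. However, they belong to a \emph{finite list that does not depend on $h$}.

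We therefore look for a small correction to $s$ that solves $\SR$ along the walls, whichever slope from the list is added to it. A finite intersection of open dense sets is open and dense, so this is a problem of the original kind, posed over a set of smaller dimension. We solve it by induction. Only then do we choose $h$, so small that the layer lies where the correction works.

\subsection{Relation to earlier work}

The proof in~\cite[Sections 3--6]{FPT} builds on Thurston's. It passes to a fine crystalline subdivision, linearizes the section, and tilts it over the simplices one color at a time, following an idea of Donaldson~\cite{Do}. This calls for bounds on the number of colors, on the shapes of the simplices and on the interpolation errors, all uniform in the subdivision. Further inductions over charts and over a compact exhaustion, together with additional subdivision schemes, then give the general statement. Fokma's later proof of Thurston's lemma~\cite{Fo} also rests on crystalline subdivision and uniform estimates.

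We keep the first step of~\cite{FPT}, in which density provides a good slope at a point and openness spreads it to a neighborhood. What changes is the gluing. Our only induction is on dimension, and it takes place on all of $\R^N$ at once. The relative and non-compact cases need no separate argument, and the triangulation is subdivided a single time, at the very end.

The individual tools are classical. Sawteeth appear in work of Thom~\cite{Thom}, developed by Laudenbach and Meigniez~\cite{LM}. Fixing the slopes of an oscillation first and its wavelength afterwards is the basic move of convex integration~\cite{Gr86}. Sawteeth cut off near the boundary of a domain are standard in the theory of differential inclusions~\cite{DM,MS}. There one usually solves the relation almost everywhere and allows the pieces to accumulate, whereas here it must hold everywhere, with locally finitely many pieces. Passing to the walls of a fine tiling is familiar from dimension theory. Finally, we handle non-linear fibers with a spray in the sense of Gromov~\cite{Gr89}. The contribution of this note is the inductive step in Proposition~\ref{prop:linear}, which combines these tools.

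The longer argument of~\cite{FPT} does yield something beyond Theorem~\ref{th:main}: the subdivision can be taken to be (generalized) crystalline. That refinement is used there to recover Thurston's general position statement, and we do not reprove it.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} sets conventions and recalls a standard fact about subdivisions. Section~\ref{sec:saw} introduces the sawtooth. Section~\ref{sec:linear} contains the induction, and Section~\ref{sec:manifolds} deduces Theorem~\ref{th:main}. No result of~\cite{FPT} is used.

\section{Preliminaries}\label{sec:prelim}

We first fix the language for sections over triangulated manifolds, and then the one for piecewise linear maps on Euclidean space.

\subsection{Triangulations and piecewise smooth sections}\label{sec:conventions}

Manifolds are smooth and second countable. The base $M$ may have boundary or corners; the fibers of $E$ have none. A simplicial complex $K$ consists of linear simplices in some $\R^N$ and is locally finite in $\R^N$, so that $|K|$ is closed.\footnote{This is no restriction. If $K$ is locally finite only near $|K|$, number its vertices and consider the function that is affine on simplices and takes the value $i$ at the $i$th vertex. It is proper, so its graph is a copy of $K$ that is locally finite in $\R^{N+1}$.} A \textbf{smooth triangulation} is a homeomorphism $T:|K|\to M$ that restricts to a smooth embedding of each closed simplex. We use it to identify $M$ with $|K|$. A subdivision of $T$ is the same map, with $K$ replaced by a linear subdivision.

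A section $s$ is \textbf{piecewise smooth} with respect to $T$ if it is smooth on each closed simplex. At a point $x$ it then has one jet $j^1(s|_\Delta)(x)\in J^1(E)$ for each top-dimensional simplex $\Delta\ni x$. It \textbf{solves $\SR$ at $x$} if all these jets lie in $\SR$. If $s'$ is piecewise smooth with respect to a subdivision $T'$, then $d_{C^1}(s,s')<\epsilon$ means that
\[ d\bigl(j^1(s|_{\Delta'})(x),\,j^1(s'|_{\Delta'})(x)\bigr)<\epsilon(x) \]
for every top-dimensional simplex $\Delta'$ of $T'$ and every $x\in\Delta'$.

\subsection{Piecewise linear maps and their jets}

We write $L=\Hom(\R^N,\R^n)$ and $J=J^1(\R^N,\R^n)=\R^N\times\R^n\times L$. For a jet $\sigma=(x,y,B)$ and $A\in L$ we put $\sigma+A=(x,y,B+A)$. For $Z\subset J$, the part of $Z$ lying over a set $X\subset\R^N$ is denoted by $Z|_X$. Given $x\in\R^N$ and a finite set $F\subset L$, we also put
\[ Z_x=\{A\in L\mid (x,0,A)\in Z\},\qquad Z-F=\{\sigma\in J\mid \sigma+A\in Z\text{ for some }A\in F\}. \]
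If $Z$ is closed, then so are $Z_x$ and $Z-F$.

By a \textbf{cube} we mean a closed $N$-dimensional cube with edges parallel to the axes.

\begin{definition}
Let $X$ be $\R^N$ or a cube. A map $u:X\to\R^n$ is \textbf{piecewise linear} if $X$ is the union of a locally finite family of $N$-dimensional compact convex polytopes, called \textbf{pieces}, on each of which $u$ is affine. Its \textbf{jet} is the set
\[ j^1u=\bigl\{\bigl(x,u(x),d(u|_P)\bigr)\bigm| P\text{ a piece},\ x\in P\bigr\}\subset J. \]
If $(x,u(x),A)\in j^1u$, we call $A$ a \textbf{slope} of $u$ at $x$.
\end{definition}

The set $j^1u$ is the closure of the set of ordinary jets of $u$ at the points near which $u$ is affine, so it does not depend on the choice of pieces. It is compact over each compact subset of $X$. A sum of two piecewise linear maps is piecewise linear, with the $N$-dimensional intersections of their pieces as its pieces. Each slope of the sum at $x$ is thus a sum of slopes of the two maps at $x$.

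\subsection{Subdivisions}

The following is a standard fact of piecewise linear topology (compare~\cite[Ch.~2]{RS}). We include the proof because $K$ may be infinite.

\begin{lemma}\label{lem:subdiv}
Let $K$ be a simplicial complex in $\R^N$ and let $u:\R^N\to\R^n$ be piecewise linear. Then $K$ has a subdivision each of whose simplices lies in a piece of $u$.
\end{lemma}
\begin{proof}
For $\Delta\in K$, consider the finitely many pieces that meet some simplex containing $\Delta$, and let $\SH_\Delta$ be the set of hyperplanes spanned by their facets. Sort the points of the relative interior of $\Delta$ according to their position (on it, on one side, or on the other) with respect to each member of $\SH_\Delta$. This partitions $|K|$ into relatively open convex cells, finitely many in each simplex. A cell that meets a piece is contained in it.

If $F$ is a face of $\Delta$, then $\SH_F\supset\SH_\Delta$. Hence the boundary of each cell is a union of cells of lower dimension. We triangulate the closed cells in order of increasing dimension, coning the already triangulated boundary of each to an interior point.
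\end{proof}

\section{Sawtooth perturbations}\label{sec:saw}

In this section we describe the only perturbation that we use. Let $\SD$ be the finite set of $N\times N$ matrices in which every row is, up to sign, a standard basis vector. Let $\SD_0\subset\SD$ consist of the diagonal ones; these are invertible. For $A\in L$ we write $A\SD=\{AD\mid D\in\SD\}$, and likewise $A\SD_0$.

\begin{definition}
The \textbf{sawtooth} of wavelength $h>0$ on a cube $C$ is the map $w_{C,h}:C\to\R^N$ whose $j$th component is
\[ x\longmapsto\min\bigl\{\dist(x_j,h\Z),\ \dist(x,\partial C)\bigr\}. \]
\end{definition}

\begin{lemma}\label{lem:saw}
The map $w_{C,h}$ is piecewise linear, vanishes on $\partial C$, and takes values in $[0,h]^N$. All its slopes lie in $\SD$. Its slopes at $x$ lie in $\SD_0$ if $\dist(x,\partial C)>h$.
\end{lemma}
\begin{proof}
On $C$, each component is obtained from finitely many affine functions of the form $\pm x_i+c$ by taking minima and maxima. Cut $C$ along the hyperplanes where two of these functions agree. On each resulting polytope every component equals one of the functions, so the slope lies in $\SD$. Near a point with $\dist(x,\partial C)>h$ the $j$th component is $\dist(x_j,h\Z)$, so the slopes are diagonal. The remaining claims are clear from the formula.
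\end{proof}

As $h\to0$, the non-diagonal slopes are squeezed onto $\partial C$. The next lemma makes this precise.

\begin{lemma}\label{lem:add}
Let $Z\subset J$ be closed, let $C$ be a cube and let $A\in L$. Suppose that $v:\R^N\to\R^n$ is piecewise linear and that $j^1v$ is disjoint from both
\[ (Z-A\SD_0)|_C\qquad\text{and}\qquad (Z-A\SD)|_{\partial C}. \]
Then, for all sufficiently small $h$, the jet of $v+Aw_{C,h}:C\to\R^n$ is disjoint from $Z$.
\end{lemma}
\begin{proof}
Otherwise there are wavelengths $h_k\to0$, jets $\sigma_k=(x_k,v(x_k),B_k)\in(j^1v)|_C$ and slopes $D_k$ of $w_{C,h_k}$ at $x_k$ such that
\[ \bigl(x_k,\ v(x_k)+Aw_{C,h_k}(x_k),\ B_k+AD_k\bigr)\in Z. \]
The set $\SD$ is finite and $(j^1v)|_C$ is compact. After passing to a subsequence, $D_k$ is a constant $D$ and $\sigma_k$ converges to some $\sigma\in(j^1v)|_C$. Since $w_{C,h_k}\to0$ uniformly and $Z$ is closed, we get $\sigma+AD\in Z$.

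If $D\in\SD_0$, then $\sigma$ belongs to the first excluded set. If not, Lemma~\ref{lem:saw} gives $\dist(x_k,\partial C)\le h_k$ for all $k$. Then $\sigma$ lies over $\partial C$ and belongs to the second.
\end{proof}

\section{Jiggling}

We now jiggle, first the zero map on Euclidean space and then an arbitrary section of a fiber bundle.

\subsection{The linear setting}\label{sec:linear}

It is convenient to work with the closed sets that the jet has to avoid. In the statement below, $\Sigma$ plays the role of the complement of the relation, and $\Gamma$ that of the jets that are too large.

\begin{proposition}\label{prop:linear}
Let $\Sigma,\Gamma\subset J$ and $Q\subset\R^N$ be closed sets such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:thin} $\Sigma_x$ is nowhere dense in $L$ for all $x\in\R^N$,
\item\label{it:small} $0\notin\Gamma_x$ for all $x\in\R^N$, and
\item\label{it:rel} $0\notin\Sigma_x$ for all $x\in Q$.
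\end{enumerate}
Then there is a piecewise linear map $u:\R^N\to\R^n$, vanishing near $Q$, such that $j^1u$ is disjoint from $\Sigma\cup\Gamma$.
\end{proposition}
\begin{proof}
We prove the statement under the extra assumption that $\Sigma$ lies over a countable union of affine $d$-planes, by induction on $d\in\{-1,0,\dots,N\}$. For $d=N$ this is no restriction. For $d=-1$ it means that $\Sigma$ is empty, and $u=0$ works by~\ref{it:small}. So let $d\ge0$.

\pfstep{Choosing the slopes} For each $x\in\R^N$ we choose $A_x\in L$ with
\[ A_x\SD_0\cap\Sigma_x=\emptyset\qquad\text{and}\qquad A_x\SD\cap\Gamma_x=\emptyset. \]
This is possible. The first condition holds on a dense subset of $L$, by~\ref{it:thin} and because the finitely many elements of $\SD_0$ are invertible. The second holds on a neighborhood of $0$, by~\ref{it:small}. For $x\in Q$ we take $A_x=0$, as~\ref{it:rel} allows. Since $\Sigma$ and $\Gamma$ are closed, the same matrix $A_x$ satisfies both conditions at all points of an open neighborhood $U_x$ of $x$. For $x\notin Q$ we take $U_x$ disjoint from $Q$.

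\pfstep{Choosing the cubes} An affine plane is contained in at most $N$ hyperplanes of the form $\{x_j=c\}$. We can therefore pick $t\in\R$ such that none of the hyperplanes
\begin{equation}\label{eq:walls}
\{x_j=t+q\},\qquad 1\le j\le N,\quad q\in\Q,
\end{equation}
contains any of the given $d$-planes. Divide each unit cube of the lattice $(t,\dots,t)+\Z^N$ into equal smaller cubes, so finely that each of them lies in some $U_x$. The fineness may vary from one unit cube to another. We obtain a locally finite tiling of $\R^N$ by cubes $C$ whose boundaries lie in the hyperplanes~\eqref{eq:walls}. For each $C$, choose $x$ with $C\subset U_x$ and put $A_C=A_x$. Then
\begin{equation}\label{eq:good}
A_C\SD_0\cap\Sigma_z=\emptyset\quad\text{and}\quad A_C\SD\cap\Gamma_z=\emptyset\qquad\text{for all }z\in C,
\end{equation}
and $A_C=0$ whenever $C$ meets $Q$.

\pfstep{Passing to the walls} Define
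\[ \Sigma'=\bigcup_C\,(\Sigma-A_C\SD)|_{\partial C},\qquad
\Gamma'=\bigcup_C\,\bigl((\Sigma-A_C\SD_0)\cup(\Gamma-A_C\SD)\bigr)\big|_{C}. \]
These are locally finite unions of closed sets, hence closed. They satisfy the three hypotheses:
\begin{itemize}
\item \ref{it:thin} holds because $\Sigma'_z$ is a finite union of translates of $\Sigma_z$.
\item \ref{it:small} is a restatement of~\eqref{eq:good}.
\item \ref{it:rel} holds because every cube containing a point $z\in Q$ has $A_C=0$, so that $\Sigma'_z\subset\Sigma_z$.
\end{itemize}
Moreover, $\Sigma'$ lies over the intersections of the given $d$-planes with the hyperplanes~\eqref{eq:walls}. There are countably many of these, and each is empty or a $(d-1)$-plane. By induction there is a piecewise linear map $v$, vanishing near $Q$, with $j^1v$ disjoint from $\Sigma'\cup\Gamma'$.

\pfstep{Choosing the wavelengths} Put $Z=\Sigma\cup\Gamma$. For each cube $C$, the sets $(Z-A_C\SD_0)|_C$ and $(Z-A_C\SD)|_{\partial C}$ are contained in $\Sigma'\cup\Gamma'$. Lemma~\ref{lem:add} thus provides $h_C>0$ such that the jet of
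\[ u|_C\coloneqq v+A_C\,w_{C,h_C} \]
is disjoint from $Z$. Each of these maps equals $v$ on $\partial C$, so together they define a piecewise linear map $u$ on $\R^N$ whose jet is disjoint from $Z$. The cubes that meet $Q$ cover a neighborhood of $Q$, and on them $u=v$. Hence $u$ vanishes near $Q$.
\end{proof}

\subsection{Sections over manifolds}\label{sec:manifolds}

It remains to make sense of ``$s$ plus $u$'' in a fiber bundle and to pull $\SR$ back to $J$. For this we use Whitney's embedding theorem: every manifold admits a proper smooth embedding into a Euclidean space.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Recall that $M$ is identified with the closed set $|K|\subset\R^N$. In particular, $Q$ is closed in $\R^N$.

\pfstep{Adding a vector to a section} Embed $E$ properly in some $\R^n$. For $e\in E$, let $p_e$ be the orthogonal projection of $\R^n$ onto the tangent space at $e$ of the fiber through $e$. For $y\in\R^n$, the vector field $e\mapsto p_e(y)$ is bounded and tangent to the fibers, which are closed submanifolds of $\R^n$. It is therefore complete. Let $\Phi(e,y)$ be the image of $e$ under its time-one flow. Then $\Phi:E\times\R^n\to E$ is smooth, the point $\Phi(e,y)$ lies in the same fiber as $e$, and
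\[ \Phi(e,0)=e,\qquad \partial_y\Phi(e,0)=p_e. \]

\pfstep{Pulling back the relation} For each top-dimensional simplex $\Delta\in K$ we define a continuous map $\Psi_\Delta:J|_\Delta\to J^1(E)$. It sends $(x,y,A)$ to the jet at $x$ of the smooth section
\[ \Delta\ni z\longmapsto\Phi\bigl(s(z),\,y+A(z-x)\bigr). \]
Let $\Sigma$ and $\Gamma$ be the unions, over all such $\Delta$, of the sets
\[ \Psi_\Delta^{-1}\bigl(J^1(E)\setminus\SR\bigr)\qquad\text{and}\qquad
\bigl\{(x,y,A)\in J|_\Delta\bigm| d\bigl(\Psi_\Delta(x,y,A),\Psi_\Delta(x,0,0)\bigr)\ge\epsilon(x)\bigr\}, \]
respectively. Both are closed in $J$, since $\SR$ is open, $\epsilon$ is continuous and $K$ is locally finite.

We check the hypotheses of Proposition~\ref{prop:linear}. Condition~\ref{it:small} holds because $\epsilon>0$. Condition~\ref{it:rel} holds because $\Psi_\Delta(x,0,0)=j^1(s|_\Delta)(x)$ lies in $\SR$ for $x\in Q\cap\Delta$. For~\ref{it:thin}, let $x\in\Delta$ and use $T|_\Delta$ to identify $T_xM$ with the linear subspace of $\R^N$ parallel to $\Delta$. The jet $\Psi_\Delta(x,0,A)$ has value $s(x)$ and derivative
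\[ d_x(s|_\Delta)+p_{s(x)}\circ A|_{T_xM}. \]
Hence $A\mapsto\Psi_\Delta(x,0,A)$ is an affine surjection $L\to\pi_f^{-1}(s(x))$, and in particular an open map. The complement of $\SR$ in $\pi_f^{-1}(s(x))$ is closed and nowhere dense, so the same is true of its preimage in $L$. The set $\Sigma_x$ is a finite union of such preimages, and it is empty for $x\notin|K|$. This proves~\ref{it:thin}.

\pfstep{The jiggling} Let $u$ be given by Proposition~\ref{prop:linear}. Let $K'$ be the subdivision of $K$ given by Lemma~\ref{lem:subdiv}, and let $T'$ be the corresponding subdivision of $T$. Define
\[ s'(x)=\Phi\bigl(s(x),u(x)\bigr). \]
This section is smooth on each simplex of $K'$ and equals $s$ near $Q$. A top-dimensional simplex $\Delta'\in K'$ lies in a top-dimensional simplex $\Delta\in K$ and in a piece $P$ of $u$. For $x\in\Delta'$ we have
\[ j^1(s'|_{\Delta'})(x)=\Psi_\Delta(\sigma),\qquad\text{where }\sigma=\bigl(x,u(x),d(u|_P)\bigr)\in j^1u. \]
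Since $\sigma\notin\Sigma$, this jet lies in $\SR$. Since $\sigma\notin\Gamma$, its distance to $j^1(s|_{\Delta'})(x)$ is less than $\epsilon(x)$.
\end{proof}

\begin{remark}
The sections $\Phi(s,\tau u)$, $\tau\in[0,1]$, form a homotopy from $s$ to $s'$ that is constant near $Q$ and piecewise smooth with respect to $T'$. Note also that the proof uses the density of $\SR$ only in the fibers $\pi_f^{-1}(s(x))$ along the given section.
\end{remark}

\begin{remark}
As observed in~\cite[Section 7]{FPT}, the parametric version is a special case. Let $q:M\times\Delta^k\to M$ be the projection, and consider the jets of sections of $q^*E$ whose restriction to the $M$-direction lies in $\SR$. Restriction is continuous and is an affine surjection on each fiber of the front projection, so this relation is open and fiberwise dense. Since we allow corners, Theorem~\ref{th:main} applies to it, for instance relative to $Q=M\times\partial\Delta^k$. This is the form in which jiggling enters the h-principle of~\cite{FPT}.
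\end{remark}

\end{document}
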